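\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\dd{\mathrm{d}}
\def\Ham{\operatorname{Ham}}
\def\Area{\operatorname{Area}}

\begin{document}

\title{Sawtooth Hamiltonians and Hofer discontinuity of quasimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khanevsky proved that the quasimorphisms of Polterovich and of Gambaudo--Ghys are not continuous in the Hofer norm. We give a short proof of this theorem. It rests on the observation that a Hamiltonian with a sawtooth profile turns almost all of an annulus once around while using almost no energy.
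\end{abstract}

\maketitle

\section{Introduction and results}

Let $(M,\omega)$ be a connected symplectic manifold of finite volume. A quasimorphism on $\Ham(M)$ bounds Hofer's distance from below provided it is Lipschitz, as is the case for the Calabi quasimorphism on the sphere~\cite{EP}. Polterovich~\cite{Po} and Gambaudo--Ghys~\cite{GG} constructed many other quasimorphisms by averaging topological invariants of trajectories. Khanevsky~\cite{Kh} showed that these behave in the opposite way.

\begin{thm}\label{T:main}
Let $\rho:\Ham(M)\to\RR$ be the quasimorphism induced by a homogeneous quasimorphism $r$ which is not a homomorphism, in either of the following settings:
\begin{enumerate}
\item[(a)] (Polterovich) $M$ is a surface of finite type or $\dim M\geq 4$, and $r$ is defined on $\pi_1(M)$;
\item[(b)] (Gambaudo--Ghys) $M$ is a surface of finite type and area $1$, and $r$ is defined on the braid group $B_k$ of $M$.
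\end{enumerate}
Then $\rho$ is unbounded on every ball of the Hofer metric. In particular, it is not Lipschitz and is nowhere continuous.
\end{thm}

The proof in~\cite{Kh} superimposes many copies of a flow along a system of curves. To estimate the Hofer norm and the value of $\rho$ it has to control the intersections of the copies, their drift, and the lengths of exceptional trajectories. That paper also mentions a simpler unpublished construction of Buhovsky, which does not apply to surfaces.

Our proof needs none of these estimates. Take a Hamiltonian on an annulus whose graph is a sawtooth with tiny teeth. The long slopes of the teeth turn almost all of the annulus exactly once, and the steep slopes turn a set of small area rapidly backwards. We compose a fixed number of such maps $f_1,\dots,f_q$ and, instead of computing $\rho$, compute the difference $\rho(f_q\cdots f_1)-\sum\rho(f_j)$. It is the integral of a \emph{bounded} function, so the fast points can be ignored whatever they do. The difference stays away from zero while all the Hofer norms tend to zero.

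Several ingredients are borrowed. Brandenbursky and Marcinkowski~\cite{BM} rotate tubes and use boundedness of a cocycle to discard a small uncontrolled set, in their work on bounded cohomology; Kimura~\cite{Ki} does the same for braids. The polynomial argument in Section~\ref{S:GG} is due to Ishida~\cite{Is}, and a variant of it appears in~\cite{Kh}. The sawtooth is the elementary one-dimensional case of the Lusin-type theorem for gradients~\cite{Al}. What we add is that the sawtooth makes the rotations Hofer-small without affecting the computation.

\section{Preliminaries}

Hamiltonians are compactly supported in the interior of $M$, and their vector fields are defined by $\omega(X_H,\cdot)=\dd H$. The Hofer norm $\|g\|$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,\dd t$ over all Hamiltonians generating $g$. It satisfies $\|fg\|\leq\|f\|+\|g\|$, and the Hofer metric is $\|fg^{-1}\|$.

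A real function $r$ on a group is a \emph{quasimorphism} if its \emph{defect} $D=\sup|r(ab)-r(a)-r(b)|$ is finite. Then
\begin{equation}\label{E:defect}
|r(a_1\cdots a_m)-r(a_1)-\dots-r(a_m)|\leq mD.
\end{equation}
It is \emph{homogeneous} if $r(a^m)=mr(a)$ for all $m\in\ZZ$. In this case it is invariant under conjugation~\cite{Ca}.

\begin{lem}\label{L:ball}
If a homogeneous quasimorphism $\rho$ on $\Ham(M)$ is bounded on some Hofer ball, it is continuous at the identity.
\end{lem}

\begin{proof}
Let the ball have center $g$ and radius $R$. Since $\rho(hg)-\rho(h)$ is bounded, there is $C$ with $|\rho(h)|\leq C$ whenever $\|h\|<R$. If $\|h\|<R/m$, then $|\rho(h)|=|\rho(h^m)|/m\leq C/m$.
\end{proof}

So it suffices to prove discontinuity at the identity.

\medskip

We recall both constructions at once. In case (a) put $X=M$ and $k=1$. In case (b) let $X\subset M^k$ be the space of ordered configurations of $k$ distinct points, whose fundamental group is the pure braid group $PB_k\subset B_k$. The group $\Ham(M)$ acts on $X$ and preserves the measure $\mu$ induced by $\omega$. Fix a basepoint $w\in X$, and join it to almost every $x\in X$ by a path $\gamma_x$ made of short geodesics.

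We use the same letter for a Hamiltonian isotopy and its time-one map, and $gf$ stands for $f$ followed by $g$. Let $l_x(f)\in\pi_1(X,w)$ be the class of the loop that follows $\gamma_x$, then the trajectory of $x$ under $f$, and then $\gamma_{f(x)}$ backwards. For almost every $x$,
\begin{equation}\label{E:cocycle}
l_x(gf)=l_x(f)\,l_{f(x)}(g).
\end{equation}
The induced homogeneous quasimorphism on $\Ham(M)$ is
\[
\rho(f)=\lim_{m\to\infty}\frac{\hat\rho(f^m)}{m},\qquad\text{where}\quad \hat\rho(f)=\int_X r(l_x(f))\,\dd\mu .
\]
See~\cite{Po,GG,Br} for the fact that it is well defined. From now on $D$ is the defect of $r$.

\medskip

We use Moser's theorem~\cite{Mo} in the following form. If $\omega,\omega'$ are positive area forms on a connected oriented surface, and $\omega'-\omega$ has compact support in the interior and zero integral, then $\omega'=\psi^*\omega$ for a compactly supported diffeomorphism $\psi$ isotopic to the identity. Thus we can redistribute area among the parts of a picture by moving it with an isotopy.

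\section{Sawtooth flows}\label{S:saw}

\subsection{Tubes}
A \emph{tube} is an embedded copy $T$ of $S^1\times I\times B$ in the interior of $M$, with coordinates $(\theta,p,z)$ in which
\[
\omega=a(\theta,p)\,\dd\theta\wedge\dd p+\omega_0,\qquad a>0.
\]
Here $S^1=\RR/\ZZ$, $I$ is a closed interval centered at $0$, and $B$ is a closed ball centered at the origin of the standard symplectic space $(\RR^{\dim M-2},\omega_0)$. We call the curves $S^1\times\{(p,z)\}$ the \emph{circles} of $T$, and $S^1\times\{(0,0)\}$ its \emph{core}. On a surface $B$ is a point, and any embedded annulus is a tube.

For $x\in X$, let $\beta_T(x)$ be the following loop in $X$: the points of $x$ that lie in $T$ move by $\theta\mapsto\theta+t$, $0\leq t\leq 1$, and the other points stand still.

\begin{lem}\label{L:saw}
For every tube $T$ and every $\delta>0$ there are a Hamiltonian isotopy $f$ with $\|f\|<\delta$ and a set $E\subset X$ with $\mu(X\setminus E)<\delta$ such that the trajectory of each $x\in E$ is a loop, homotopic to $\beta_T(x)$ as a loop based at $x$.
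\end{lem}

\begin{proof}
Put $A(p)=\int_0^1a(\theta,p)\,\dd\theta$ and cut $I$ into $N$ equal intervals. On each of them, take the primitive of $A$ that vanishes at the left endpoint. Multiply it by a cutoff with values in $[0,1]$ which vanishes near both endpoints and equals $1$ on an open subinterval of relative length $1-1/N$. This defines a smooth sawtooth $h:I\to\RR$ with $|h|=O(1/N)$, and $h'=A$ on an open set $I'$ of relative length $1-1/N$. Let $\chi:B\to[0,1]$ vanish near $\partial B$ and equal $1$ on an open ball $B'$ of relative volume $1-1/N$. (On a surface, $\chi=1$ and $B'=B$.)

Let $f$ be generated by $H=h(p)\chi(z)$, extended by zero. Then $\|f\|=O(1/N)$. Points outside $T$ stand still. On $T'=S^1\times I'\times B'$ the flow is
\[
\dot\theta=A(p)/a(\theta,p),\qquad \dot p=0,\qquad \dot z=0,
\]
so every point of $T'$ goes exactly once around its circle in time $1$.

Let $E$ consist of those $x$ which have no point in $T\setminus T'$ and no two points on the same circle. Then $\mu(X\setminus E)=O(1/N)$. For $x\in E$, the trajectory differs from $\beta_T(x)$ only in how the moving points are parametrized along their circles. These circles are disjoint, so linear interpolation of the parametrizations causes no collisions. Now take $N$ large.
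\end{proof}

\subsection{A criterion for noncontinuity}
Let $T_1,\dots,T_q$ be tubes, which may intersect in any way. Write $\beta_j=\beta_{T_j}$ and set
\[
\Delta(x)=r\big(\beta_1(x)\cdots\beta_q(x)\big)-\sum_{j=1}^q r\big(\beta_j(x)\big).
\]
To evaluate $r$ we transport the loops to $w$ along a path. The choice of path is irrelevant because $r$ is invariant under conjugation. For the same reason, the value does not change when $x$ and the $q$ loops based at $x$ are deformed continuously. Hence:
\begin{enumerate}
\item[(i)] $|\Delta|\leq qD$, by \eqref{E:defect};
\item[(ii)] $\Delta$ is constant along any path in $X$ on which no point meets the boundary of a tube;
\item[(iii)] on a surface, moving all the tubes by a diffeomorphism $\psi$ isotopic to the identity replaces $\Delta$ by $\Delta\circ\psi^{-1}$.
\end{enumerate}

\begin{prop}\label{P:crit}
If $\int_X\Delta\,\dd\mu\neq0$ for some tubes $T_1,\dots,T_q$, then $\rho$ is not continuous at the identity.
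\end{prop}

\begin{proof}
Given $\delta>0$, apply Lemma~\ref{L:saw} to each $T_j$ to get $f_j$ and $E_j$. Put $F=f_q\cdots f_1$ and $E=\bigcap E_j$, so that $\mu(X\setminus E)<q\delta$. The maps $f_1,\dots,f_q,F$ fix $E$ pointwise.

Let $g$ be one of these $q+1$ isotopies. As $\mu$ is invariant,
\[
\hat\rho(g^m)-m\hat\rho(g)=\int_X\Big(r\big(l_x(g^m)\big)-\sum_{i=0}^{m-1}r\big(l_{g^i(x)}(g)\big)\Big)\dd\mu .
\]
By \eqref{E:defect} and \eqref{E:cocycle} the integrand is at most $mD$ in absolute value. It vanishes on $E$, where $l_x(g^m)=l_x(g)^m$. Dividing by $m$ and passing to the limit gives $|\rho(g)-\hat\rho(g)|\leq qD\delta$.

Similarly,
\[
\hat\rho(F)-\sum_{j=1}^q\hat\rho(f_j)=\int_X\Big(r\big(l_x(F)\big)-\sum_{j=1}^q r\big(l_{f_{j-1}\cdots f_1(x)}(f_j)\big)\Big)\dd\mu .
\]
This integrand is at most $qD$ in absolute value and equals $\Delta$ on $E$. So the integral is within $2q^2D\delta$ of $\int_X\Delta\,\dd\mu$. Altogether,
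\[
\Big|\rho(F)-\sum_{j=1}^q\rho(f_j)-\int_X\Delta\,\dd\mu\Big|\leq(3q+1)\,qD\delta .
\]
On the other hand, $\|f_j\|<\delta$ and $\|F\|<q\delta$. If $\rho$ were continuous at the identity, letting $\delta\to0$ would give $\int_X\Delta\,\dd\mu=0$.
\end{proof}

It remains to find tubes with $\int_X\Delta\,\dd\mu\neq0$.

\section{Polterovich construction}\label{S:Polt}

\subsection{Surfaces}
The group $\pi_1(M,w)$ is generated by smoothly embedded loops through $w$. Since $r$ is not a homomorphism, there are such loops $s_1,\dots,s_q$ with
\begin{equation}\label{E:word}
d:=r(s_1\cdots s_q)-r(s_1)-\dots-r(s_q)\neq0 .
\end{equation}
Let $T_j$ be a tube with core $s_j$, and let $U$ be a disk around $w$ in the interior of all the tubes. Then $\Delta=d$ on $U$ by (ii), and $\Delta=0$ outside $W=\bigcup T_j$. By Moser's theorem we can move the tubes and the disk so that $qD\cdot\Area(W\setminus U)<|d|\cdot\Area(U)$. By (i) and (iii), we then have $\int_X\Delta\,\dd\mu\neq0$.

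\subsection{Higher dimensions}
Choose $s_1,s_2\in\pi_1(M,w)$ with $d:=r(s_1s_2)-r(s_1)-r(s_2)\neq0$. By general position they are represented by embedded loops that meet only at $w$. An embedded loop is isotropic and its symplectic normal bundle is trivial. By the isotropic neighborhood theorem~\cite{We}, it is therefore the core of a tube with $a=1$.

Take such tubes $T_1,T_2$ and a ball $U$ around $w$ in the interior of both. By (ii), $\Delta=d$ on $U$. Now shrink the tubes towards their cores until $T_1\cap T_2\subset U$. At points of the new intersection the two loops have not changed, so $\Delta=d$ there. At all other points one of the loops is constant, so $\Delta=0$. Thus $\int_X\Delta\,\dd\mu=d\cdot\mu(T_1\cap T_2)\neq0$.

In view of Proposition~\ref{P:crit} and Lemma~\ref{L:ball}, this proves Theorem~\ref{T:main}(a).

\begin{rmk}
For $k=1$, neither Section~\ref{S:saw} nor this section uses finiteness of the volume. So $\rho$ is discontinuous at the identity in infinite volume too, although it need not be a quasimorphism there.
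\end{rmk}

\section{Gambaudo--Ghys construction}\label{S:GG}

\subsection{Braids}
Write $w=(w_1,\dots,w_k)$. Call a pure braid a \emph{push} if one point $w_i$ goes once around a smoothly embedded circle that misses the other points, while those stand still.

\begin{lem}\label{L:push}
There are pushes $s_1,\dots,s_q$ that satisfy \eqref{E:word}.
\end{lem}

\begin{proof}
Forgetting the last point is a fibration~\cite{FN}, which gives an exact sequence
\[
\pi_1(M\setminus\{w_1,\dots,w_{k-1}\},w_k)\to PB_k\to PB_{k-1}\to1 .
\]
The first group is generated by embedded loops. A push in $PB_{k-1}$ lifts to a push in $PB_k$ once its circle is moved off $w_k$. By induction, pushes generate $PB_k$. The inverse of a push is a push, so if the lemma fails, $r$ is a homomorphism on $PB_k$.

In that case, choose representatives $c_i$ for the $k!$ cosets of $PB_k$ in $B_k$, and let $c_{i\cdot b}$ represent the coset of $c_ib$. The transfer $\tau(b)=\sum_i r(c_i\,b\,c_{i\cdot b}^{-1})$ is a homomorphism on $B_k$. On pure braids it equals $k!\,r$, by conjugation invariance. Every braid has a pure power, so $\tau=k!\,r$ on all of $B_k$. This contradicts the assumption on $r$.
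\end{proof}

\subsection{Noncontinuity}
We follow Ishida's argument~\cite{Is}, applied to $\Delta$.

\medskip

\underline{Step I:}
Take the pushes of Lemma~\ref{L:push}. Let $T_j$ be a tube whose core is the oriented circle of $s_j$, thin enough to miss the stationary points of $s_j$. Then $\Delta(w)=d$. Choose disjoint closed disks $U_i$ around the points $w_i$ that miss the boundaries of all the tubes.

For any indices $i_1,\dots,i_k$, the set $X\cap(U_{i_1}\times\dots\times U_{i_k})$ is path connected. By (ii), $\Delta$ takes a constant value $c_{i_1\dots i_k}$ on it. Relabeling the points of $w$ conjugates all $q$ braids by one element of $B_k$, so $c_{i_1\dots i_k}=d$ whenever the indices are distinct. Hence the homogeneous polynomial
\[
P(t_1,\dots,t_k)=\sum_{i_1,\dots,i_k}c_{i_1\dots i_k}\,t_{i_1}\cdots t_{i_k}
\]
has coefficient $k!\,d\neq0$ at $t_1\cdots t_k$. Fix positive numbers $t_i$ with $\sum t_i=1$ and $P(t)\neq0$.

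\medskip

\underline{Step II:}
Let $0<\varepsilon<1$. By Moser's theorem we can move the tubes and the disks together so that $\Area(U_i)=(1-\varepsilon)t_i$ for all $i$. By (iii), the constants $c_{i_1\dots i_k}$ do not change. The configurations with a point outside $\bigcup U_i$ have measure at most $k\varepsilon$, so (i) gives
\[
\Big|\int_X\Delta\,\dd\mu-(1-\varepsilon)^kP(t)\Big|\leq qDk\varepsilon .
\]
For small $\varepsilon$ the integral is nonzero. Proposition~\ref{P:crit} and Lemma~\ref{L:ball} now prove Theorem~\ref{T:main}(b). \qed

\begin{rmk}
If $r$ is a homomorphism, then $\Delta\equiv0$ and the argument gives nothing. This is as it should be: for two strands in a disk the construction yields multiples of the Calabi homomorphism, which is Lipschitz.
\end{rmk}

\end{document}
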